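\documentclass[a4paper,12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{utheorem}{Theorem}

\newcommand{\N}{\mathbf{N}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Gb}{\overline{G}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\begin{document}

\title[The Spectrum of the Conjugacy Probability]{Large Values and Limit
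Points of the Conjugacy Probability of a Finite Group}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Conjugacy, probability in finite groups, small centralizers,
limit points, order type}

\begin{abstract}
Write $\kappa(G)$ for the probability that two random elements of a finite
group $G$ are conjugate. Blackburn, Britnell and Wildon determined the groups
with $\kappa(G)\ge 1/4$. This paper determines the groups with
$\kappa(G)\ge 3/16$, and finds among them a limit point of $\kappa$ that does
not come from Frobenius groups.

The paper then proves a gap theorem at every positive threshold. All limit
points of the set of values of $\kappa$ are rational, and this set is well
ordered by $>$, with order type exactly $\omega^{\omega^\omega}$. These results
answer both questions of Blackburn, Britnell and Wildon on limit points. The
method also shows that a compact group has only finitely many conjugacy classes
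of positive measure.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The \emph{conjugacy probability} $\kappa(G)$ of a finite group $G$ is the
proportion of pairs in $G\times G$ whose two entries are conjugate. Call
$|C_G(g)|$ the \emph{weight} of $g\in G$, and of its conjugacy class, and let
$a_c(G)$ be the number of classes of weight $c$. Such a class occupies a
proportion $1/c$ of $G$, so
\begin{equation}\label{eq:kappa}
\sum_c \frac{a_c(G)}{c}=1,\qquad \kappa(G)=\sum_c\frac{a_c(G)}{c^2}.
\end{equation}
Let $\K$ be the \emph{spectrum} of $\kappa$, that is, the set of its values on
all finite groups.

Blackburn, Britnell and Wildon \cite[Theorem~1.3]{BBW} proved that
$\kappa(G)\ge 1/4$ if and only if $|G|\le 4$, or $G$ is one of $A_4$, $S_4$,
$A_5$ and $C_7\rtimes C_3$, or $G$ is a Frobenius group with complement $C_2$.
It follows that $1/4$ is the largest limit point of $\K$. They asked in
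\cite[\S12]{BBW} whether all limit points are accounted for by Frobenius groups
and, if not, whether a limit point can be irrational.

We strengthen their theorem in two ways. The first part of the paper carries
the explicit classification down to the fifth limit point. The second part
treats all thresholds at once. Both questions turn out to have negative
answers.

\subsection{Results on large values}

Below, $C_3\rtimes C_4$ is the dicyclic group of order $12$, and $D_n$ is the
dihedral group of order $n$.

\begin{theorem}\label{thm:class}
A finite group $G$ satisfies $\kappa(G)\ge 3/16$ if and only if at least one of
the following is true:
\begin{enumerate}
\item $|G|\le 5$;
\item $G\cong D_8$, $Q_8$, $D_{12}$, $C_3\rtimes C_4$, $S_4$ or $\PSL_2(7)$;
\item $G$ is a Frobenius group with complement $C_2$, $C_3$, $C_4$, $Q_8$ or
$C_3\rtimes C_4$;
\item $G$ has a normal $2$-subgroup $N$ with $G/N\cong A_5$, and an element
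whose centralizer has order $3$.
\end{enumerate}
\end{theorem}

The family in (iv) includes the groups $\F_4^{2k}\rtimes\SL_2(4)$ for $k\ge0$,
where $\F_4^{2k}$ is a sum of natural modules. It settles the first question.

\begin{corollary}\label{cor:limits}
The limit points of $\K$ in $[3/16,1]$ are
\[ \frac14,\quad \frac29,\quad \frac{13}{64},\quad \frac{43}{225},\quad
\frac{3}{16}. \]
No sequence of pairwise non-isomorphic Frobenius groups $G_n$ has
$\kappa(G_n)\to 43/225$. Moreover $2/9\notin\K$, so $\K\cup\{0\}$ is not
closed.
\end{corollary}

\subsection{Results on the whole spectrum}

Our main theorem holds at every threshold, and settles the second question.

\begin{theorem}\label{thm:gap}
Let $\alpha>0$ be a real number.
\begin{enumerate}
\item There exists $M\in\N$ such that, for every finite group $G$,
\[ \kappa(G)\ge\alpha \quad\text{if and only if}\quad
\sum_{c\le M}\frac{a_c(G)}{c^2}\ge\alpha. \]
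\item There exists $\delta>0$ such that no finite group $G$ has
$\alpha-\delta<\kappa(G)<\alpha$.
\item If $\alpha$ is a limit point of $\K$ then $\alpha$ is rational.
\end{enumerate}
\end{theorem}

Since $a_c(G)\le c$, part (i) divides the groups with $\kappa(G)\ge\alpha$ into
finitely many families, each defined by prescribing the classes of small
weight. For $\alpha=1/4$ the list in \cite{BBW} shows that one may take $M=8$.
Part (ii) says that $\K$ is well ordered by $>$. We determine this ordering
completely.

\begin{theorem}\label{thm:type}
The order type of $(\K,>)$ is $\omega^{\omega^\omega}$.
\end{theorem}

The finiteness statement behind Theorem~\ref{thm:gap} also applies to infinite
groups.

\begin{corollary}\label{cor:compact}
A compact Hausdorff group has only finitely many conjugacy classes of positive
Haar measure.
\end{corollary}

\subsubsection*{Background.}
Subsequent work on $\kappa$ has dealt with particular groups, such as the
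alternating groups \cite{SW}. We know of no results on the large values or the
limit points of $\K$ beyond those of \cite{BBW}.

The closest parallel is the probability that two elements commute. Rusin
\cite{Rusin} classified the groups where it exceeds $11/32$. Joseph
\cite{Joseph} conjectured that its spectrum has rational limit points, is well
ordered by $>$, and becomes closed when $0$ is adjoined. Following partial
results of Hegarty \cite{Hegarty}, Eberhard \cite{Eberhard} proved the first
two conjectures. Browning \cite{Browning} proved the third, and showed that the
order type is $\omega^\omega$. Our results show that the first two statements
hold for $\kappa$, that the third fails, and that the order type is much
larger. We follow \cite{Eberhard} in studying the order type through derived
sets, but the group theory involved is different.

Conjugacy classes of positive measure in profinite groups were characterized by
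Wesolek \cite{Wesolek}. Darji, Elekes, Kalina, Kiss and Vidny\'anszky
\cite[Table~1]{DEKKV} left open whether a compact group can have infinitely
many of them. Corollary~\ref{cor:compact} resolves this.

The proof of Theorem~\ref{thm:class} follows the strategy of \cite{BBW}, which
is to divide into cases according to the least weight. It uses theorems of Feit
and Thompson \cite{FT} and Wong \cite{Wong}. The proofs of
Theorems~\ref{thm:gap} and~\ref{thm:type} and Corollary~\ref{cor:compact} use
a theorem of Shalev \cite{Shalev} on $p$-groups and a recent theorem of Khukhro
\cite{Khukhro} on Fitting height. The latter depends, through work of Hartley
\cite{Hartley}, on the classification of finite simple groups. All four
theorems are stated where they are needed.

\subsection{Structure of the paper}

Section~\ref{sec:prelim} contains preliminary lemmas, and
Theorem~\ref{thm:class} and Corollary~\ref{cor:limits} are proved in
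\S\ref{sec:class}. The key step for the second part is taken in
\S\ref{sec:cosets}, where we count the classes that meet a coset of a nilpotent
normal subgroup. In \S\ref{sec:rank} this count is converted into a bound on an
ordinal rank. We deduce Theorem~\ref{thm:gap} and Corollary~\ref{cor:compact}
in \S\ref{sec:gap}, and Theorem~\ref{thm:type} in \S\ref{sec:type}. Some open
problems are listed in \S\ref{sec:final}.

\section{Preliminaries for the proof of Theorem~\ref{thm:class}}
\label{sec:prelim}

We make constant use of the following consequence of \eqref{eq:kappa}. If a
union of classes occupies a proportion $\mu$ of $G$, and all its elements have
weight at least $c$, then it contributes at most $\mu/c$ to $\kappa(G)$. The
inequality is strict if one of the weights exceeds $c$. The first two lemmas
are standard.

\begin{lemma}\label{lem:quo}
Let $N$ be a normal subgroup of a finite group $G$.
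\begin{enumerate}
\item If $\phi\in\Aut(G)$ preserves $N$, then
\[ |C_{G/N}(\phi)|\le|C_G(\phi)|\le|C_{G/N}(\phi)|\,|C_N(\phi)|, \]
with equality on the right if the order of $\phi$ is prime to $|N|$.
\item Suppose that $N$ is a $\pi$-group, and let $y'$ be the $\pi'$-part of
$y\in G$. Then each element of $yN$ is $N$-conjugate to an element of
$yC_N(y')$ whose $\pi'$-part is $y'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first inequality in (i) holds because the set of $g^{-1}g^\phi$, of size
$|G:C_G(\phi)|$, maps onto the corresponding set for $G/N$. The second is
clear, and the case of equality is the usual lifting of fixed points under
coprime action. For (ii), the $\pi'$-part $z'$ of $z\in yN$ lies in $y'N$, and
generates a complement to $N$ in $\langle y'\rangle N$. By the
Schur--Zassenhaus theorem $(z')^h=y'$ for some $h\in N$. Then $z^h$ lies in
$yN$ and commutes with $y'$.
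\end{proof}

By (i), passing to a quotient does not increase weights. Hence every weight in
$G$ is at least $|G:G'|$, and $\kappa(G)\le\kappa(G/N)$, as in
\cite[Lemma~3.1]{BBW}.

\begin{lemma}\label{lem:prime}
Suppose that $x\in G$ has prime weight $p<|G|$. Then $S=\langle x\rangle$ is a
Sylow $p$-subgroup and $a_p(G)=(p-1)/|N_G(S):S|$. If $N_G(S)=S$ then $G$ is a
Frobenius group with complement $S$.
\end{lemma}

\begin{proof}
The subgroup $S=C_G(x)$ contains, and so equals, the centre of a Sylow
$p$-subgroup containing $x$. Hence it is the whole Sylow subgroup. The classes
of weight $p$ therefore correspond to the orbits of $N_G(S)/S$ on
$S\setminus\{1\}$. Distinct conjugates of $S$ meet trivially, which gives the
last claim.
\end{proof}

Frobenius kernels are nilpotent, and a fixed-point-free automorphism of order
$2$ inverts every element of a group, which is then abelian; see
\cite[Ch.~10]{Gorenstein}. A finite group $K$ with a fixed-point-free
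automorphism of order $3$ is nilpotent of class at most $2$ \cite{Neumann}, so
$|K|$ is bounded in terms of $|K:K'|$. For such a group,
\cite[Lemma~4.5]{BBW} states that
\begin{equation}\label{eq:small}
\text{if $K\ne1$ and $|K:K'|\le12$, then $K\cong C_2^2$ or $K\cong C_7$.}
\end{equation}

The next two lemmas deal with the infinite families in
Theorem~\ref{thm:class}. The first is a form of \cite[Lemma~3.2]{BBW}. Put
$\lambda(H)=\kappa(H)-1/|H|^2$.

\begin{lemma}\label{lem:frob}
If $G$ is a Frobenius group with kernel $K$ and complement $H$, then
\[ 0<\kappa(G)-\lambda(H)\le\frac{1}{|H|\,|K:K'|}. \]
\end{lemma}

\begin{proof}
The classes outside $K$ correspond to the non-identity classes of $H$, with the
same weights. The elements of $K$ have weight at least $|K:K'|$.
\end{proof}

For $H=C_2$, $C_3$, $C_4$, $Q_8$ and $C_3\rtimes C_4$ the values of
$\lambda(H)$ are $1/4$, $2/9$, $3/16$, $13/64$ and $3/16$, respectively.

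\begin{lemma}\label{lem:A5}
Let $G$ be as in Theorem~\ref{thm:class}\textup{(iv)}, with Sylow $2$-subgroup
$P$. Then $P$ has a fixed-point-free automorphism of order $3$, and
\[ 0<\kappa(G)-\frac{43}{225}\le\frac{4}{15\,|P:P'|}. \]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:prime}, all elements of order $3$ have weight $3$. One of
them lies in the preimage of $N_{G/N}(P/N)\cong A_4$, and so acts on $P$
without fixed points.

Each chief factor of $G$ inside $N$ is an irreducible $\F_2A_5$-module. There
are three such modules: the trivial module, the deleted permutation module, and
the natural module for $\SL_2(4)$. Only on the last does an element of order
$3$ act without fixed points, and on it so does an element of order $5$. Hence
$G$ has one class of weight $3$ and two of weight $5$, and these contribute
$43/225$. The remaining $4/15$ of the elements are $2$-elements, of weight at
least $|P:P'|$.
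\end{proof}

Table~\ref{tab} records the weights in the individual groups that occur in the
proof.

\begin{table}[ht]
\begin{tabular}{lll}
\hline
Group & Weights of the classes & $\kappa$\\
\hline
$D_8$, $Q_8$ & $4,4,4,8,8$ & $7/32$\\
$D_{12}$, $C_3\rtimes C_4$ & $4,4,6,6,12,12$ & $7/36$\\
$S_4$ & $3,4,4,8,24$ & $73/288$\\
$A_5$ & $3,4,5,5,60$ & $457/1800$\\
$\PSL_2(7)$ & $3,4,7,7,8,168$ & $3247/14112$\\
\hline
$\SL_2(3)$ & $4,6,6,6,6,24,24$ & $<0.178$\\
$\GL_2(3)$, binary octahedral & $4,6,6,8,8,8,48,48$ & $<0.166$\\
$\SL_2(5)$ & $4,6,6,10,10,10,10,120,120$ & $<0.159$\\
$S_5$ & $4,5,6,6,8,12,120$ & $<0.181$\\
$A_6$ & $4,5,5,8,9,9,360$ & $<0.183$\\
$M_{10}$ & $4,5,8,8,8,9,16,720$ & $<0.166$\\
$A_7$ & $4,5,7,7,9,12,24,36,2520$ & $<0.166$\\
\hline
\end{tabular}
\medskip
\caption{Groups lying above and below $3/16=0.1875$.}\label{tab}
\end{table}

\section{Proof of Theorem~\ref{thm:class}}
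\label{sec:class}

Every group in the theorem has $\kappa(G)\ge3/16$, by Table~\ref{tab} and
Lemmas~\ref{lem:frob} and~\ref{lem:A5}. For the converse, suppose that
$\kappa(G)\ge3/16$ and $|G|>5$. Let $m$ be the least weight in $G$. Since
$\kappa(G)\le1/m$, we have $2\le m\le5$. We abbreviate $a_c(G)$ to $a_c$.

\subsection{Least weight $2$ or $5$}

If $m=2$ then $G$ is a Frobenius group with complement $C_2$, by
Lemma~\ref{lem:prime}.

Suppose that $m=5$. If $a_5\le2$ then
$\kappa(G)\le\frac2{25}+\frac35\cdot\frac16=\frac9{50}<\frac3{16}$. Otherwise
$a_5=4$, and $G$ is a Frobenius group with complement $C_5$. If $K$ is its
kernel, then $K/K'$ is non-trivial and has a fixed-point-free automorphism of
order $5$, so $|K:K'|\ge11$. Lemma~\ref{lem:frob} gives
$\kappa(G)\le\frac4{25}+\frac1{55}<\frac3{16}$. Thus $m\neq5$.

\subsection{Least weight $3$}

\begin{utheorem}[Feit and Thompson \cite{FT}]
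A finite group with a self-centralizing subgroup of order $3$ either has a
nilpotent normal subgroup with quotient $C_3$ or $S_3$, or has a normal
$2$-subgroup with quotient $A_5$, or is isomorphic to $\PSL_2(7)$.
\end{utheorem}

The last two alternatives are in our list, and a quotient $C_3$ makes $G$ a
Frobenius group with complement $C_3$. So let $N\ne1$ be nilpotent with
$G/N\cong S_3$. An element $x$ of weight $3$ acts without fixed points on $N$,
and hence on $A=N/N'$.

Let $t,u\in G/N$ be distinct transpositions. They invert $[A,t]$ and $[A,u]$,
respectively. The intersection of these subgroups is centralized by $tu$, and
so is trivial. Therefore $|A:C_A(t)|=|[A,t]|\le|A|^{1/2}$. It follows that the
elements of $G/N'$ that map to transpositions have weight at least
$2|A|^{1/2}$. Those that map to $3$-cycles have weight $3$. Hence
\[ \frac3{16}\le\kappa(G/N')\le\frac19+\frac1{4|A|^{1/2}}+\frac1{6|A|}. \]
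When $|A|=16$ the right-hand side is $53/288<3/16$, so $|A|<16$. Also
$|A|\equiv1\bmod3$, and $A$ is not cyclic, because $S_3$ acts faithfully on it.
Thus $|A|=4$, and $N\cong C_2^2$ by \eqref{eq:small}. By the Frattini argument
$N_G(\langle x\rangle)$ is a complement to $N$, and so $G\cong S_4$.

\subsection{Least weight $4$}

Let $K$ be the largest normal subgroup of odd order in $G$, and put $\Gb=G/K$.
The centralizer of an element of weight $4$ is a self-centralizing subgroup of
order $4$, so the following theorem applies. In it, $H(q)$ is the extension of
$\PSL_2(q)$ of degree $2$ with semidihedral Sylow $2$-subgroups, where $q$ is
an odd square; thus $H(9)=M_{10}$.

\begin{utheorem}[Wong \cite{Wong}]
Let the finite group $G$ have a self-centralizing subgroup $T$ of order $4$.
Then either $\Gb$ has order $4$, or $\Gb$ is a dihedral, semidihedral or
generalized quaternion $2$-group, or one of the following holds:
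\begin{enumerate}
\item $T$ is cyclic, and $\Gb$ is $\SL_2(3)$, $\SL_2(5)$, $\PSL_2(7)$, $A_6$,
$S_4$, $S_5$, $M_{10}$, $A_7$ or the binary octahedral group;
\item $T$ is not cyclic, and $\Gb$ is $\PSL_3(3)$, $M_{11}$, $A_7$, $\GL_2(3)$,
or one of $H(q)$, $\PSL_2(q)$ and $\PGL_2(q)$ with $q$ odd.
\end{enumerate}
\end{utheorem}

By Lemma~\ref{lem:quo}, the classes of weight $4$ in $G$ correspond to those
classes of weight $4$ in $\Gb$ that lift to $2$-elements acting on $K$ without
fixed points. So in case (ii) the group $\Gb$ has an involution of weight $4$.
Involutions have weight $48$ in $\PSL_3(3)$ and $M_{11}$, weight $24$ in $A_7$,
and weight $2(q-1)$ in $H(q)$. They have weight $q\pm1$ in $\PSL_2(q)$ and
$2(q\pm1)$ in $\PGL_2(q)$. Case (ii) therefore reduces to $A_4$, $A_5$, $S_4$
and $\GL_2(3)$.

If $\Gb$ is one of the $2$-groups and $|\Gb|\ge16$, then half of its elements
have weight $4$ and the others have weight at least $8$. This gives
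$\kappa(\Gb)<\frac18+\frac1{16}$. Since $\kappa(\Gb)\ge3/16$, Table~\ref{tab}
now leaves only
\[ \Gb\cong C_4,\ C_2^2,\ D_8,\ Q_8,\ A_4,\ S_4,\ A_5\ \text{or}\ \PSL_2(7). \]
All of these are listed in Theorem~\ref{thm:class}, so we may assume that
$K\ne1$.

We claim that $a_4\ge2$. Note that
\[ \kappa(G)<\frac{a_4}{16}+\frac{a_5}{25}
+\frac16\Bigl(1-\frac{a_4}4-\frac{a_5}5\Bigr)
=\frac16+\frac{a_4}{48}+\frac{a_5}{150}. \]
So if $a_4=1$ then $a_5\ge1$, and $G$ has a self-centralizing Sylow subgroup
$S$ of order $5$. If $S\le K$ then, by the Frattini argument, $\Gb$ is a
quotient of the cyclic group $N_G(S)/S$, so $\Gb\cong C_4$. An element $x$ of
order $4$ has a power that is fixed-point-free on $K$. Hence $x$ and $x^{-1}$
give two classes of weight $4$, a contradiction. If $S\not\le K$ then
$\Gb\cong A_5$. The three involutions of a Sylow $2$-subgroup of $G$ are then
conjugate, so all have weight $4$ and all invert $K$. This is impossible, and
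the claim follows.

The claim rules out $A_4$, $A_5$ and $\PSL_2(7)$. Let $t$ and $u$ be
non-conjugate elements of weight $4$ in $G$.

\subsubsection*{The case $\Gb\cong C_2^2$, $D_8$ or $S_4$.}
These groups have at most one class of elements of order $4$, so we may take
$t$ to be an involution. It inverts $K$. Thus $K$ is abelian, $\Gb$ acts on
$K$, and $[\Gb,tK]=\Gb'$ acts trivially. As $\Gb/\Gb'$ has exponent $2$, the
element $u$ also inverts $K$. The images of $t$ and $u$ generate $\Gb/\Gb'$, so
$H=C_G(K)$ has index $2$, and $G\setminus H=t^G\cup u^G$.

If $\Gb\cong C_2^2$ and $|K|=3$ then $G\cong D_{12}$. Otherwise each element of
$H$ lies in an abelian subgroup of order at least $9$. This subgroup is $H$
itself when $\Gb$ is a $2$-group, and is the preimage of a Sylow subgroup of
$H/K\cong A_4$ when $\Gb\cong S_4$. Then
$\kappa(G)\le\frac18+\frac1{18}<\frac3{16}$, a contradiction.

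\subsubsection*{The case $\Gb\cong Q_8$.}
After conjugating, we may assume that $\langle t,u\rangle\cong Q_8$. Put
$L=C_K(t^2)$. If $L=1$ then $G$ is a Frobenius group with complement $Q_8$.
Otherwise $t$ and $u$ both invert $L$, and $\langle tu\rangle L$ is abelian of
order at least $12$. By Lemma~\ref{lem:quo}(ii), every element of
$\langle tu\rangle K\setminus K$ is conjugate into this subgroup. Elements of
$K$ have weight at least $5$. Hence
\[ \kappa(G)\le\frac18+\frac38\cdot\frac1{12}+\frac18\cdot\frac15
=\frac{29}{160}<\frac3{16}, \]
a contradiction.

\subsubsection*{The case $\Gb\cong C_4$.}
Let $x$ have order $4$. It is fixed-point-free on $K$, and so inverts the
abelian group $L=C_K(x^2)$. If $L=1$ then $G$ is a Frobenius group with
complement $C_4$, so assume that $|L|\ge3$. The cosets $x^{\pm1}K$ contribute
$1/8$ to $\kappa(G)$. By Lemma~\ref{lem:quo}(ii), the coset $x^2K$ consists of
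one class of weight $4|L|$ and $(|L|-1)/2$ classes of weight $2|L|$. It
contributes $(2|L|-1)/(16|L|^2)\le5/144$. Therefore $K$ contributes at least
$\frac3{16}-\frac18-\frac5{144}=\frac1{36}$. Since $|G|\ge12$, some $g\in K$
has weight less than $9$, and then $|C_K(g)|=p\in\{3,5,7\}$.

By Lemma~\ref{lem:prime}, $S=\langle g\rangle$ is a Sylow subgroup of $K$. We
may assume that $x$ normalizes $S$. Since $\Aut(S)$ is abelian, $x$ centralizes
$N_K(S)/S$, and so $N_K(S)=S$. Thus $K=V\rtimes S$, where $V$ is a nilpotent
normal subgroup of $G$, possibly trivial, on which $S$ acts without fixed
points.

Suppose that $x^2$ does not centralize $S$. Then $p=5$, and $V\ne1$ because
$L\ne1$. Regard a minimal normal subgroup of $G$ inside $V$ as a vector space,
and extend scalars. The four eigenspaces of $g$ are permuted cyclically by $x$,
so $x$ has a non-zero fixed vector. This is a contradiction.

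Hence $S\le L$, and $L=S$ because $L$ is abelian. The group
$G/V\cong S\langle x\rangle$ is dicyclic of order $4p$, so
$\kappa(G)\le\frac18+\frac1{4p}$. This forces $p=3$. Every element of prime
order in $S\langle x\rangle$ is fixed-point-free on $V$. So $G$ is either
$C_3\rtimes C_4$ or a Frobenius group with this complement.
Theorem~\ref{thm:class} is proved.

\begin{proof}[Proof of Corollary~\ref{cor:limits}]
Each of the five complements embeds in $\SL_2(13)$ and acts Frobeniusly on
$\F_{13}^{2k}$ for all $k$. So all six families in (iii) and (iv) are infinite.
The kernels $K$ in (iii) and the Sylow subgroups $P$ in (iv) have class at most
$2$. Hence $|K:K'|$ and $|P:P'|$ tend to infinity with $|G|$. By
Lemmas~\ref{lem:frob} and~\ref{lem:A5}, the values of $\kappa$ in each family
converge, strictly from above, to $\lambda(H)$ or to $43/225$. This gives the
list of limit points.

If the $G_n$ are pairwise non-isomorphic and $\kappa(G_n)\to43/225$, then
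almost all of them lie in (iv). No group in (iv) is a Frobenius group. Its
kernel would be the Fitting subgroup $N$, whereas $A_5$ contains $C_2^2$ and so
is not a Frobenius complement.

Finally, the groups in (i) and (ii), $A_5$ and $C_5\rtimes C_4$ do not have
$\kappa=2/9$; for the last of these $\kappa=23/100$. Frobenius groups with
complement $C_2$ or $C_3$ have $\kappa>2/9$. The other groups in (iii) have an
abelian kernel of order at least $9$, so
$\kappa\le\frac{13}{64}+\frac1{72}<\frac29$ or
$\kappa\le\frac3{16}+\frac1{36}<\frac29$. The other groups in (iv) have
$|P:P'|\ge16$ by \eqref{eq:small}, so
$\kappa\le\frac{43}{225}+\frac1{60}<\frac29$.
\end{proof}

\section{Classes in a coset of a nilpotent subgroup}
\label{sec:cosets}

The rest of the paper is independent of \S\ref{sec:class}. A quantity is called
\emph{$M$-bounded} if it is at most some non-decreasing function of $M$ alone.
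We use two known results.

\begin{utheorem}[Khukhro {\cite[Corollary~1.2]{Khukhro}}]
A finite group with an element of weight $m$ has a soluble subgroup whose index
and Fitting height are $m$-bounded.
\end{utheorem}

\begin{utheorem}[Shalev \cite{Shalev}]
If a finite $p$-group has an automorphism of order $p^k$ with $p^l$ fixed
points, then its derived length is bounded in terms of $p$, $k$ and $l$.
\end{utheorem}

It is not known whether the derived length of a nilpotent group is bounded in
terms of the order of a fixed-point-free automorphism; see
\cite[Remark~1.4]{Khukhro}. We therefore have to handle each nilpotent factor
in a single step. The following lemma makes this possible. It says that the
number of fixed points of an automorphism stays under control after a
$p$-adically small perturbation. What matters is that the permitted size of the
perturbation does not depend on the automorphism.

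\begin{lemma}\label{lem:perturb}
Let $A$ be a finite abelian $p$-group generated by $r$ elements, let
$E=\End(A)$, and put $q=(p^{2r^2})!$. If $y,z\in\Aut(A)$ satisfy $y^n=1$ and
$z\equiv y\bmod pqE$, then
\[ |C_A(z)|\le\bigl(qn\,|C_A(y)|\bigr)^r. \]
\end{lemma}

\begin{proof}
We write $A$ additively, with $E$ acting on the left. The additive group of $E$
is generated by $r^2$ elements, so $|E/p^2E|\le p^{2r^2}$. Hence $y^q=1+p^2b$
for some $b\in E$. For $i\ge2$, the number
$\binom ni p^{2i}=\frac ni\binom{n-1}{i-1}p^{2i}$ is $np^3$ times a
$p$-integral rational. Expanding $(1+p^2b)^n=1$ therefore gives
$np^2b(1+pe)=0$ for some $e\in E$. Every element of $1+pE$ is invertible, so
$n(y^q-1)=0$.

Let $s=1+y+\cdots+y^{q-1}$ and $k=n|C_A(y)|$. The image of $ns$ lies in
$C_A(y)$, so $ks=0$. There is an integer polynomial $t$ in $y$ with
$t(1-y)=q-s$. Write $z=y+pqv$. If $za=a$ then $(1-y)a=pqva$, and applying $kt$
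gives
\[ kqa=ptv(kqa). \]
Since $1-ptv$ is invertible, $kqa=0$. At most $(kq)^r$ elements of $A$ satisfy
this equation.
\end{proof}

The number of classes of a group is not bounded in terms of their least weight,
as the dihedral groups show. We use instead an iterated form of such a bound,
modelled on the Schreier families of Alspach and Argyros \cite{AA}. A
\emph{weighted set} is a finite set $X$ with a weight function $X\to\N$, and
$\min X$ denotes its least weight. Fix a non-decreasing function
$f:\N\to\N$. We say that
\begin{itemize}
\item $X$ has \emph{level at most $0$} if $|X|\le1$;
\item $X$ has \emph{level at most $j+1$} if it is empty, or is the union of at
most $f(\min X)$ subsets of level at most $j$.
\end{itemize}

\begin{lemma}\label{lem:compose}
Let $\pi:X\to Y$ be a map of weighted sets that does not increase weights. If
$Y$ has level at most $i$ and each fibre of $\pi$ has level at most $j$, then
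$X$ has level at most $i+j$.
\end{lemma}

\begin{proof}
We may assume that $X$ is non-empty. If $i=0$ then $X$ is a fibre. If $i>0$
then $Y$ is a union of at most $f(\min Y)\le f(\min X)$ sets of level at most
$i-1$. By induction, their preimages have level at most $i-1+j$.
\end{proof}

\begin{proposition}\label{prop:coset}
The function $f$ can be chosen so that the following holds. Whenever $N$ is a
nilpotent normal subgroup of a finite group $G$ and $y\in G$, the set $X$ of
classes of $G$ that meet $yN$ has level at most $2$.
\end{proposition}

\begin{proof}
We may choose $y$ in its coset to have weight $M=\min X$. Its order is at most
$M$. For each prime $p$, let $N_p$ be the Sylow $p$-subgroup of $N$, and let
$R_p$ be the centralizer in $N_p$ of the $p'$-part of $y$. The group
$R=\prod_pR_p$ is normalized by $y$. If $g=\prod g_p$ and $h=\prod h_p$ with
$g_p,h_p\in N_p$, then $(yg)^h=y\prod_p(h_p^{-1})^yg_ph_p$. So we may apply
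Lemma~\ref{lem:quo}(ii) to each $N_p$ separately, and conclude that every class
in $X$ meets $yR$.

On $R_p$, the element $y$ induces an automorphism of $p$-power order at most
$M$, with at most $M$ fixed points. In particular $R_p=1$ for $p>M$. By
Shalev's theorem, $R$ has a series of characteristic subgroups with factors
$A_1,\dots,A_d$, where $d$ is $M$-bounded and $A_i$ is an abelian $p_i$-group
for some $p_i\le M$. By Lemma~\ref{lem:quo}(i) we have $|C_{A_i}(y)|\le M$.
Hence, on the subgroup of $A_i$ killed by $p_i$, the unipotent map $y$ has at
most $M$ Jordan blocks, each of size at most $M$. So $A_i$ is generated by
$r=M^2$ elements. Let $q_i$ be the integer given by Lemma~\ref{lem:perturb} for
$p_i$ and $r$. It is $M$-bounded.

Partition $yR$ into cells, placing two elements in the same cell if, for each
$i$, the automorphisms they induce on $A_i$ are congruent modulo
$p_iq_i\End(A_i)$. The number of cells is at most $\prod_i(p_iq_i)^{r^2}$,
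which is $M$-bounded.

Let $Y$ be a cell, and let $X_Y$ be the set of classes of $G$ that meet $Y$.
Choose $z\in Y$ of weight $L=\min X_Y$, and note that $L\ge M$. We have $z^L=1$
and $|C_{A_i}(z)|\le L$. By Lemmas~\ref{lem:quo}(i) and~\ref{lem:perturb},
every $z'\in Y$ satisfies
\[ |C_R(z')|\le\prod_{i=1}^d|C_{A_i}(z')|\le\prod_{i=1}^d(q_iL^2)^r. \]
Call the last product $B$. It is $L$-bounded. The orbit of $z'$ under
conjugation by $R$ lies in $yR$ and has at least $|R|/B$ elements. Hence
$|X_Y|\le B$.

Choose $f$ to dominate both the bound on the number of cells and the bound on
$B$. Then each $X_Y$ has level at most $1$, and their union $X$ has level at
most $2$.
\end{proof}

From now on $f$ is fixed as in Proposition~\ref{prop:coset}, with $f\ge2$.

\begin{proposition}\label{prop:level}
If a finite group $G$ has an element of weight $m$, then the set of all classes
of $G$ has $m$-bounded level.
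\end{proposition}

\begin{proof}
Take the normal core of the subgroup in Khukhro's theorem, together with its
Fitting series. This gives normal subgroups $N_0\ge N_1\ge\dots\ge N_h=1$ of
$G$ such that each $N_i/N_{i+1}$ is nilpotent, and $h$ and $b=|G:N_0|$ are
$m$-bounded. As $f\ge2$, the set of classes of $G/N_0$ has level at most $b$.
The natural map from the classes of $G/N_{i+1}$ to those of $G/N_i$ does not
increase weights, and its fibres have level at most $2$ by
Proposition~\ref{prop:coset}. By Lemma~\ref{lem:compose}, the set of classes of
$G$ has level at most $b+2h$.
\end{proof}

\section{An ordinal rank}
\label{sec:rank}

Let $\cA$ be a family of finite subsets of $\N$, and let $\cA[c]$ be the
subfamily of those that contain $c$. For an ordinal $\alpha$, define the
relation $\rk\cA\ge\alpha$ recursively to mean:
\begin{quote}
$\cA$ is non-empty and, for each $\beta<\alpha$, there are infinitely many $c$
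such that $\rk\cA[c]\ge\beta$.
\end{quote}
At a limit ordinal, this relation holds as soon as it holds at all smaller
ordinals. So we may let $\rk\cA$ be the largest such $\alpha$, with the
conventions that the rank is $-1$ for the empty family and $\infty$ if every
$\alpha$ qualifies. This is a version of the Cantor--Bendixson index. It is
monotone under inclusion, and
\begin{equation}\label{eq:rank}
\rk\cA\le\alpha\iff\rk\cA[c]<\alpha\text{ for all but finitely many $c$.}
\end{equation}

Let $\cA\vee\cB=\{S\cup T:S\in\cA,\ T\in\cB\}$, and let $\oplus$ denote the
natural sum of ordinals, which is strictly increasing in each variable.

\begin{lemma}\label{lem:union}
Let $\cA$ and $\cB$ be families.
\begin{enumerate}
\item $\rk(\cA\cup\cB)=\max(\rk\cA,\rk\cB)$.
\item If $\cA$ and $\cB$ have ordinal ranks $\alpha$ and $\beta$, then
$\rk(\cA\vee\cB)\le\alpha\oplus\beta$.
\end{enumerate}
\end{lemma}

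\begin{proof}
Part (i) follows from \eqref{eq:rank} by induction on the maximum, since
$(\cA\cup\cB)[c]=\cA[c]\cup\cB[c]$. For (ii) we use induction on
$\alpha\oplus\beta$. We have
\[ (\cA\vee\cB)[c]=(\cA[c]\vee\cB)\cup(\cA\vee\cB[c]). \]
For almost all $c$, both $\rk\cA[c]<\alpha$ and $\rk\cB[c]<\beta$. For these
$c$ the displayed family has rank less than $\alpha\oplus\beta$, by induction
and (i). Now apply \eqref{eq:rank}.
\end{proof}

Let $W(G)$ be the set of weights of a finite group $G$. The rank of a class
$\cF$ of finite groups is defined to be the rank of $\{W(G):G\in\cF\}$, and
$\cF[c]$ consists of the groups in $\cF$ with $c\in W(G)$. Let $\cG$ be the
class of all finite groups.

\begin{proposition}\label{prop:upper}
For each $m\in\N$ we have $\rk\cG[m]<\omega^\omega$.
\end{proposition}

\begin{proof}
Let $\cL_j$ be the family of all sets of weights of weighted sets of level at
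most $j$. By Proposition~\ref{prop:level}, it suffices to show that
$\rk\cL_j\le\omega^j$. The family $\cL_0[c]$ has the single member $\{c\}$, and
so has rank $0$. Hence $\rk\cL_0\le1$. A weighted set with an element of weight
$c$ has least weight at most $c$. Therefore $\cL_{j+1}[c]$ is contained in
$\cL_j\vee\dots\vee\cL_j$, with $f(c)$ terms. By induction and
Lemma~\ref{lem:union}(ii), its rank is at most
$\omega^j\cdot f(c)<\omega^{j+1}$. So $\rk\cL_{j+1}\le\omega^{j+1}$ by
\eqref{eq:rank}.
\end{proof}

\begin{corollary}\label{cor:finite}
Let $S\subseteq\N$. If each finite subset of $S$ is contained in $W(G)$ for
some finite group $G$, then $S$ is finite.
\end{corollary}

\begin{proof}
For each finite non-empty $T\subseteq S$, let $\cF_T$ be the class of groups
with $T\subseteq W(G)$. It is non-empty, and its rank is an ordinal by
Proposition~\ref{prop:upper}. Choose $T$ for which this rank $\alpha$ is least.
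Then $\cF_T[c]=\cF_{T\cup\{c\}}$ has rank at least $\alpha$ for every $c\in S$.
By \eqref{eq:rank}, $S$ is finite.
\end{proof}

\section{Proof of Theorem~\ref{thm:gap}}
\label{sec:gap}

The \emph{profile} of a finite group $G$ is the sequence $(a_c(G))_{c\in\N}$.
It is a point of the compact metrizable space $\prod_c\{0,1,\dots,c\}$. For a
class $\cF$ of finite groups, let $\Pi(\cF)$ be the closure of the set of their
profiles, and put $\Pi=\Pi(\cG)$. Every $a\in\Pi$ satisfies $\sum_ca_c/c\le1$.
The series $\kappa(a)=\sum_ca_c/c^2$ therefore converges uniformly on $\Pi$,
and defines a continuous function with image $\overline\K$.

\begin{lemma}\label{lem:profile}
Every $a\in\Pi$ has finite support. If a sequence $(a^{n})$ in $\Pi$ converges
to $a$, then for all large $n$ either $a^n=a$ or $\kappa(a^n)>\kappa(a)$.
\end{lemma}

\begin{proof}
The support of $a$ satisfies the hypothesis of Corollary~\ref{cor:finite}, so
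it is finite. For large $n$, the point $a^n$ agrees with $a$ on this support,
and so $a^n_c\ge a_c$ for every $c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
If (i) fails, then for each $n$ there is a group $G_n$ with
\[ \kappa(G_n)\ge\alpha>\sum_{c\le n}a_c(G_n)/c^2. \]
Along a subsequence, the profiles of the $G_n$ converge to some $a$, and
$\kappa(a)\ge\alpha$ by continuity. Since $a$ has finite support, the sum on
the right is at least $\kappa(a)$ for all large $n$ in the subsequence. This is
a contradiction.

If (ii) fails, there are groups $G_n$ with $\kappa(G_n)<\alpha$ and
$\kappa(G_n)\to\alpha$. A limit $a$ of a subsequence of their profiles has
$\kappa(a)=\alpha$, contrary to Lemma~\ref{lem:profile}.

Finally, every point of $\overline\K$ is $\kappa(a)$ for some $a\in\Pi$. It is
therefore a finite sum of rational numbers, which proves (iii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:compact}]
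Let $G$ be compact, with identity component $G_0$, and let $C$ be a class of
positive measure. The group $G$ is an inverse limit of Lie groups $G/N$. The
image of $C$ in $G/N$ is a compact submanifold of positive measure, so it is a
union of components. Hence each $CN$ is a union of cosets of $G_0$, and so is
$C=\bigcap_NCN$. We may therefore replace $G$ by the profinite group $G/G_0$.

Now let $N$ range over the open normal subgroups. The measure of $C$ is the
infimum of the measures of the sets $CN$, which are the reciprocals of the
weights of the classes $CN/N$. So $C$ has measure $1/c$ for some $c\in\N$, and
$CN/N$ has weight $c$ for all sufficiently small $N$; compare
\cite[\S3]{Wesolek}. By Corollary~\ref{cor:finite}, only finitely many integers
$c$ arise in this way. Each arises from at most $c$ classes.
\end{proof}

\section{Proof of Theorem~\ref{thm:type}}
\label{sec:type}

We first relate the rank to the topology of the spectrum. Write $Z^{(\alpha)}$
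for the $\alpha$th derived set of a space $Z$.

\begin{lemma}\label{lem:derived}
The set $\overline\K^{(\alpha)}$ contains a positive number if and only if
$\rk\cG[m]\ge\alpha$ for some $m$.
\end{lemma}

\begin{proof}
For any class $\cF$, the set $\Pi(\cF[c])=\{a\in\Pi(\cF):a_c>0\}$ is open and
closed in $\Pi(\cF)$. Hence
\begin{equation}\label{eq:clopen}
\Pi(\cF[c])^{(\beta)}=\{a\in\Pi(\cF)^{(\beta)}:a_c>0\}.
\end{equation}
We show, by induction on $\alpha$, that $\rk\cF\ge\alpha$ if and only if
$\Pi(\cF)^{(\alpha)}$ is non-empty. This is clear for $\alpha=0$. Let
$\alpha>0$. By induction and \eqref{eq:clopen}, $\rk\cF\ge\alpha$ means that,
for each $\beta<\alpha$, the supports of the points of $\Pi(\cF)^{(\beta)}$
have infinite union. Each support is finite, and only finitely many points are
supported in a given finite set. So the condition says that
$\Pi(\cF)^{(\beta)}$ is infinite for each $\beta<\alpha$. By compactness, this
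is equivalent to $\Pi(\cF)^{(\alpha)}\ne\varnothing$.

Next, if $Z\subseteq\Pi$ is closed then $\kappa(Z^{(1)})=\kappa(Z)^{(1)}$. The
left-hand side is contained in the right by Lemma~\ref{lem:profile}, and the
reverse inclusion follows from compactness. A continuous map commutes with
decreasing intersections of compact sets, so
$\kappa(\Pi^{(\alpha)})=\overline\K^{(\alpha)}$ for all $\alpha$. Thus
$\overline\K^{(\alpha)}$ contains a positive number if and only if some
$a\in\Pi^{(\alpha)}$ has a non-zero entry $a_m$. By \eqref{eq:clopen}, this
happens if and only if $\rk\cG[m]\ge\alpha$ for some $m$.
\end{proof}

It remains to show that the bound in Proposition~\ref{prop:upper} cannot be
lowered. For this we need two ways of transferring rank between classes of
groups.

\begin{lemma}\label{lem:distort}
Let $\ell,n\in\N$, and let $T:\cA\to\cB$ be a map between classes of finite
groups. Suppose that $W(T(G))$ meets the interval $[c,nc^\ell]$ whenever
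$G\in\cA$ and $c\in W(G)$. Then $\rk\cB\ge\rk\cA$.
\end{lemma}

\begin{proof}
We prove by induction on $\alpha$, for all $\cA$ and $\cB$, that
$\rk\cA\ge\alpha$ implies $\rk\cB\ge\alpha$. Certainly $\cB$ is non-empty. Let
$\beta<\alpha$, and let $c$ be one of the infinitely many integers with
$\rk\cA[c]\ge\beta$. Then $T$ maps $\cA[c]$ into the union of the classes
$\cB[c']$ with $c\le c'\le nc^\ell$. By induction and
Lemma~\ref{lem:union}(i), we have $\rk\cB[c']\ge\beta$ for some $c'\ge c$.
\end{proof}

\begin{lemma}\label{lem:product}
Suppose that $\rk\cA\ge\alpha$ and $\rk\cB\ge\beta$, and that every group in
$\cB$ has an element of weight $b$. Then the class $\cA\times\cB$ of direct
products has rank at least $\beta+\alpha$.
\end{lemma}

\begin{proof}
We use induction on $\alpha$. If $\alpha=0$, fix $A\in\cA$ and apply
Lemma~\ref{lem:distort} to the map $B\mapsto A\times B$. If $\alpha>0$ and
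$\gamma<\beta+\alpha$, choose $\alpha'<\alpha$ with $\gamma\le\beta+\alpha'$.
For infinitely many $c$ we have $\rk\cA[c]\ge\alpha'$. For these $c$, the class
$(\cA\times\cB)[bc]$ contains $\cA[c]\times\cB$, and so has rank at least
$\gamma$.
\end{proof}

Direct products increase the rank, but they also increase the least weight. A
fixed-point-free automorphism lets us return to a bounded weight. The
construction below does this while supplying a new fixed-point-free
automorphism, so that the process can be repeated.

\begin{proposition}\label{prop:lower}
For each integer $j\ge0$ there exists $m$ such that $\rk\cG[m]\ge\omega^j$.
\end{proposition}

\begin{proof}
By Dirichlet's theorem we may choose primes $\ell_{j+1},\ell_j,\dots,\ell_0$,
in this order, such that $\ell_i\equiv1\bmod\ell_{i+1}\cdots\ell_{j+1}$. Put
$n_i=\ell_0\cdots\ell_i$. Let $\cY_i$ be the class of finite groups that have a
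fixed-point-free automorphism of order dividing $n_i$. It is closed under
direct products. We show that, for $0\le i\le j$,
\[ \rk\cY_i\ge\omega^i\ \Longrightarrow\
\rk\cY_{i+1}[n_i]\ge\omega^i\ \Longrightarrow\
\rk\cY_{i+1}\ge\omega^{i+1}. \]
The class $\cY_0$ contains $C_p$ for every prime $p\equiv1\bmod\ell_0$, so
$\rk\cY_0\ge1$. The proposition will therefore follow, with $m=n_j$.

For the first implication, write $n=n_i$ and $\ell=\ell_{i+1}$. The integer $n$
is square-free, and its prime factors are congruent to $1$ modulo $\ell$. So
there is an integer $e$ such that $e^\ell\equiv1\bmod n$, and both $e$ and
$e-1$ are prime to $n$. Given $Y\in\cY_i$, form $Y\rtimes\langle t\rangle$,
where $t$ has order $n$ and acts on $Y$ without fixed points. We work in the
wreath product $(Y\rtimes\langle t\rangle)\wr\langle\sigma\rangle$, where
$\sigma$ has order $\ell$ and
$(g_1,\dots,g_\ell)^\sigma=(g_2,\dots,g_\ell,g_1)$. Define
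\[ \theta=(t,t^e,\dots,t^{e^{\ell-1}}),\qquad \psi=(t,1,\dots,1)\sigma,\qquad
T(Y)=Y^\ell\langle\theta\rangle. \]

Each coordinate of $\theta$ generates $\langle t\rangle$. Hence $\theta$ is
fixed-point-free on $Y^\ell$, and has weight $n$ in $T(Y)$. Next,
$\theta^\psi=\theta^e$. So $\psi$ normalizes $T(Y)$, and is fixed-point-free on
$T(Y)/Y^\ell\cong C_n$. It is also fixed-point-free on $Y^\ell$, since
$\psi^\ell=(t,\dots,t)$. As $\psi^{\ell n}=1$, we have shown that
$T(Y)\in\cY_{i+1}[n]$. If $g$ has weight $c$ in $Y$, then the weight of
$(g,\dots,g)$ in $T(Y)$ lies between $c^\ell$ and $nc^\ell$. The first
implication now follows from Lemma~\ref{lem:distort}.

For the second, Lemma~\ref{lem:product} and induction on $k$ show that the
direct products of $k$ groups from $\cY_{i+1}[n_i]$ form a class of rank at
least $\omega^i\cdot k$. This class lies in $\cY_{i+1}$ for every $k$.
\end{proof}

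\begin{proof}[Proof of Theorem~\ref{thm:type}]
By Theorem~\ref{thm:gap}(ii), the set $Z=\overline\K\setminus\{0\}$ is well
ordered by $>$. List it in decreasing order as $(z_\xi)_{\xi<\tau}$. Since $Z$
is closed in $(0,1]$, the map $\xi\mapsto z_\xi$ is a homeomorphism from the
ordinal $\tau$, with its order topology. For $\alpha\ge1$, the $\alpha$th
derived set of $\tau$ is non-empty exactly when $\tau>\omega^\alpha$.

By Lemma~\ref{lem:derived} and Propositions~\ref{prop:upper}
and~\ref{prop:lower}, the set $Z^{(\alpha)}$ is non-empty when
$\alpha=\omega^j$ with $j$ finite, and is empty when $\alpha=\omega^\omega$.
Hence $\omega^{\omega^j}<\tau\le\omega^{\omega^\omega}$ for all $j$, and so
$\tau=\omega^{\omega^\omega}$.

Finally, each $z_{\xi+1}$ is isolated in $\overline\K$, and therefore belongs
to $\K$. As $\tau$ is a limit ordinal, $\xi\mapsto z_{\xi+1}$ is an order
embedding of $\tau$ in $(\K,>)$. Since also $\K\subseteq Z$, the order type of
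$(\K,>)$ is $\tau$.
\end{proof}

\section{Final remarks and open problems}
\label{sec:final}

\subsection*{Remarks on bounds}
The numbers $M$ and $\delta$ in Theorem~\ref{thm:gap} come from a compactness
argument, and we have no estimates for them. How do they behave when
$\alpha=1/n$ and $n$ is large? It would also be interesting to know whether
Corollary~\ref{cor:finite} can be proved without the classification of finite
simple groups.

\subsection*{Remarks on the spectrum}
Corollary~\ref{cor:limits} shows that some limit points of $\K$ are not values
of $\kappa$. Which ones are? By Theorem~\ref{thm:type}, some positive numbers
lie in $\overline\K^{(k)}$ for every finite $k$, and by
Corollary~\ref{cor:limits} none of them exceeds $3/16$. What is the largest
such number?

\end{document}
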